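\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\kk}{{\bf k}}
\newcommand{\qq}{{\bf q}}
\newcommand{\PG}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rey}{\mathrm{Re}}

\begin{document}

\title{Scale-dependent effective viscosity in the truncated
Gross-Pitaevskii model of quantum turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the damping of shear flows in thermal states of
the three-dimensional truncated Gross-Pitaevskii equation. The
Galerkin projector conserves momentum globally but not locally. Under
the usual Green-Kubo assumptions, we show that a shear mode of
wavenumber $q$ therefore decays at a rate $aq+\nu_nq^2$, so that the
effective viscosity diverges at large scales. We express $a$ at any
temperature through correlation functions at the cutoff $k_{\max}$.
For narrow spectral lines it is fixed by the linewidth at $k_{\max}$,
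with no adjustable prefactor. Next, we use wave kinetic theory at
large $\xi k_{\max}$, with $\xi$ the healing length, to compute the
linewidth and to bound $\nu_n$ from both sides up to the condensation
temperature. Finally, we show that the Reynolds number of the normal
fluid, previously estimated to be proportional to the linear
resolution $N$, saturates at fixed $\xi k_{\max}$. At the condensation
temperature, the best choice of $\xi k_{\max}$ gives a growth of only
$N^{3/8}$.
\end{abstract}
\maketitle

\section{Introduction}

At nonzero temperature, the quantized vortices of a turbulent
superfluid move through a gas of thermal excitations. This gas, the
normal fluid, has a viscosity, and its Reynolds number decides whether
it can become turbulent too. Two-fluid and vortex filament models take
the viscosity as an input. The Gross-Pitaevskii equation (GPE) needs no
dissipative input to produce vortex reconnections and a Kolmogorov
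spectrum \cite{Nore97}, but it describes a fluid at zero temperature.

Thermal effects can be added by keeping only the Fourier modes below a
cutoff $k_{\max}$. The resulting truncated GPE (TGPE) thermalizes, has
a condensation transition at a temperature $T_\lambda$, and displays
mutual friction \cite{Davis01,Krstulovic11}. Its normal fluid is
generated by the dynamics, and so its transport coefficients have to be
measured or calculated.

Clark di Leoni {\it et al.}~\cite{Clark18} observed that flows in this
model decay at high temperature much as viscous flows do. Shukla
{\it et al.}~\cite{Shukla19} then measured the width $\Delta\omega$ of
the dispersion relation near $k_{\max}$. From it and from the group
velocity $v$ they formed the viscosity $v^2/\Delta\omega$, whose
prefactor they fitted to Navier-Stokes simulations. This viscosity is
independent of scale and proportional to $1/N$, where $N$ is the linear
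resolution. They concluded that a Reynolds number of $1600$ near
$T_\lambda$ would require $N$ between $10^4$ and $4.3\times10^4$, and
suggested that a nonlocal interaction could lower this cost. To our
knowledge this remains the most detailed account of the viscosity of
the TGPE.

The viscosity of the quantum Bose gas has been calculated from kinetic
theory \cite{Kirkpatrick85,Nikuni01}, and that of classical
relativistic fields has been measured on lattices
\cite{Homor15,Matsuda19}. Neither problem involves a Galerkin
projector. The projector is known to add boundary terms to the
Ehrenfest relations \cite{Bradley05}, which are small in trapped gases
with a suitable cutoff \cite{McDonald20}. It also breaks Galilean
invariance through the modes near the cutoff \cite{Krstulovic11}. We
are not aware of a calculation of its effect on transport.

This paper has two aims. The first is to show that the projector
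dominates the damping at large scales, so that the effective viscosity
at wavenumber $q$ is
\begin{equation}
 \nu_{\rm eff}(q)=\frac{a}{q}+\nu_n ,
 \label{eq:main}
\end{equation}
where the velocity $a$ does not decrease with $N$. The second is to
calculate both coefficients without fitted constants, and to obtain
from them the Reynolds numbers that the model can reach. The
derivations use Green-Kubo theory and wave kinetic theory. We state
the assumptions of these theories below, but do not prove them from the
Hamiltonian dynamics. No new simulations are reported.

Section~\ref{sec:methods} introduces the model, the damping rate, the
kinetic description, and the units. In Sec.~\ref{sec:balance} we derive
the exact momentum balance, and in Sec.~\ref{sec:linear} the damping
linear in $q$. We relate it to the linewidth in Sec.~\ref{sec:width}.
Section~\ref{sec:large} contains the explicit coefficients, and
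Sec.~\ref{sec:product} a bound on their product. Reynolds numbers and
published simulations are discussed in Sec.~\ref{sec:Re}. We conclude
in Sec.~\ref{sec:conclusion}.

\section{Model, kinetic description, and methods}
\label{sec:methods}

\subsection{Truncated Gross-Pitaevskii theory}

Let $K=k_{\max}$, and let $\PG$ project on the ball $|\kk|<K$. In the
units of Sec.~\ref{sec:units}, the TGPE for $\psi=\PG\psi$ is
\begin{equation}
 i\partial_t\psi=\PG\left[-\nabla^2\psi+U\psi\right].
 \label{eq:TGPE}
\end{equation}
We treat both versions in common use,
\begin{equation}
 U=g\PG|\psi|^2\ \ \text{(model I)},\quad
 U=g|\psi|^2\ \ \text{(model II)}.
\end{equation}
Model I is that of Refs.~\cite{Krstulovic11,Shukla19}, and model II
that of Ref.~\cite{Davis01}. Both conserve energy, particle number, and
momentum.

Averages are taken in the grand canonical state at temperature $T$,
with mean particle density $\bar n$, no counterflow, and infinite
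volume. Below $T_\lambda$ we remove the rotation of the condensate
phase and write $\psi=\sqrt{n_0}+\chi$. With $\varepsilon=k^2$,
$\mu=gn_0$, and $E=\varepsilon+\mu$, the Bogoliubov modes have
frequency, group velocity, and occupation
\begin{equation}
 \omega=\sqrt{E^2-\mu^2},\qquad v=\frac{2kE}{\omega},\qquad
 n_k=\frac{T}{\omega}.
\end{equation}
A subscript $K$ denotes the value at the cutoff.

\subsection{Damping rate of shear modes}
\label{sec:GK}

The momentum density is ${\bf j}={\rm Im}(\psi^*\nabla\psi)$. Let $j_q$
be the Fourier amplitude of $j_x$ at $\qq=q\,{\bf e}_y$, with $q>0$.
Amplitudes are normalized by $V^{-1/2}$, where $V$ is the volume. As
$q\to0$, the variance of $j_q$ defines the normal density,
\begin{equation}
 T\rho_n=\langle|j_q|^2\rangle
 \simeq\frac{1}{6\pi^2}\int_0^Kk^4n_k^2\,dk ,
 \label{eq:rhon}
\end{equation}
where the last expression holds for weakly interacting modes.

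The reflection $x\to-x$ decouples $j_q$ from the other slow variables.
Its decay rate is then given by the memory function formula
\cite{Mori65,Forster}
\begin{equation}
 \gamma(q)=\frac{1}{T\rho_n}\int_0^\infty
 \langle f_q(t)f_q^*(0)\rangle\,dt ,\qquad f_q=\partial_tj_q .
 \label{eq:Mori}
\end{equation}
The force $f_q$ evolves with the dynamics projected off $j_q$. As usual,
this projection can be dropped in the leading small-$q$ term of each
correlation function. We define $\nu_{\rm eff}(q)=\gamma(q)/q^2$.

We make two assumptions. (i) The force correlations decay on a time
that stays finite as $q\to0$, so that their leading terms can be
integrated over time. This is the assumption behind every Green-Kubo
formula. (ii) Two-point correlations have limits as $k\to K$ from each
side, and connected four-point correlations of modes near the cutoff
sphere are bounded, or at least uniformly integrable over it. Neither
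assumption requires a weak nonlinearity.

\subsection{Kinetic theory}
\label{sec:kinetic}

For explicit values we use wave kinetic theory \cite{Nazarenko}. Let
$\kappa=\xi K$ and $\theta=T/T_\lambda$. The nonlinearity is weak in two
limits:
\begin{itemize}
\item[(A)] $T\to0$ at any fixed $\kappa$. Only three-wave collisions
 contribute.
\item[(B)] $\kappa\to\infty$ at fixed $0<\theta\le1$. Three- and
 four-wave collisions both contribute. At leading order the modes are
 free particles, with $n_0=(1-\theta)\bar n$ and
 $T=2\pi^2\theta\bar n/K$.
\end{itemize}
For a perturbation $\delta n_\kk=n_k^2\phi_\kk$, the linearized
collision operator has the quadratic form $Q=Q_3+Q_4$, with
\begin{align}
 Q_3&=4\pi g^2n_0\int\frac{d^3k_1d^3k_2}{(2\pi)^6}\,
 \A^2\,\delta(\Delta\omega)\,n_kn_{k_1}n_{k_2}(\Delta\phi)^2,
 \label{eq:Q3}\\
 Q_4&=\frac{\pi}{4}\int\frac{d^3k_1d^3k_2d^3k_3}{(2\pi)^9}\,
 W^2\,\delta(\Delta\omega)\prod_{i=1}^4n_{k_i}\,(\Delta\phi)^2 .
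 \label{eq:Q4}
\end{align}
In these two equations $\Delta$ is the change of a quantity in the
collision $\kk\to\kk_1+\kk_2$ or $\kk_1+\kk_2\to\kk_3+\kk_4$, and all
wavevectors lie in the ball.

The three-wave vertex is the standard one (see, e.g.,
Ref.~\cite{Sinatra07}). It comes from the cubic energy
$g\sqrt{n_0}\int(\chi+\chi^*)|\chi|^2$, which is the same in both
models. With $t=\varepsilon/\omega$ and $\tau=tt_1t_2$, it reads
\begin{equation}
 \A=\frac{t_1+t_2-t+3\tau}{4\sqrt\tau}.
 \label{eq:vertex}
\end{equation}
In limit (B) the four-wave vertex is $W=2g$ for model II. For model I,
with $\Theta$ the step function, it is
\begin{equation}
 W=g\,\Theta(K-|\kk_1-\kk_3|)+g\,\Theta(K-|\kk_1-\kk_4|).
 \label{eq:W}
\end{equation}

The diagonal part of $Q$ is
$\int\Gamma_kn_k^2\phi_\kk^2\,d^3k/(2\pi)^3$. Here $\Gamma_k$ is the
relaxation rate of one occupation number. It is also the full width at
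half maximum of the line in the spatio-temporal spectrum.

The ordinary shear viscosity follows from the variational principle for
the linearized kinetic equation \cite{Jensen69},
\begin{equation}
 \eta=\sup_\phi\frac{\Sigma[\phi]^2}{T\,Q[\phi]},\qquad
 \Sigma[\phi]=\int\frac{d^3k}{(2\pi)^3}\,n_k^2\,k_xv_y\,\phi_\kk .
 \label{eq:var}
\end{equation}
By isotropy we may take $\phi=f(\varepsilon)k_xk_y$. Then
$\Delta\phi=M_{xy}$, where $M$ is the traceless part of
$\Delta(f\,\kk\kk)$. The average of $M_{xy}^2$ over rigid rotations of
the collision is $|M|^2/10$, with $|M|^2={\rm Tr}\,M^2$.

For triads we use
$d^3k_1d^3k_2=\pi^2d\varepsilon\,d\varepsilon_1d\varepsilon_2$ and
$d\varepsilon=\omega\,d\omega/E$. Equation~\eqref{eq:Q3} becomes
\begin{equation}
 Q_3=\frac{g^2n_0T^3}{160\pi^3}\int_0^{\omega_K}\!d\omega
 \int_0^\omega\!d\omega_1\frac{\A^2|M|^2}{EE_1E_2},
 \label{eq:Q3red}
\end{equation}
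with $\omega_2=\omega-\omega_1$. A mode at the cutoff can decay but
cannot absorb another mode, so its three-wave linewidth is given by
\begin{equation}
 \Gamma_K^{(3)}n_K^2=\frac{g^2n_0T^3v_K}{8\pi K^2}\,w(\omega_K),
 \quad w(\omega)=\int_0^\omega\frac{\A^2\,d\omega_1}{EE_1E_2}.
 \label{eq:G3}
\end{equation}

\subsection{Units}
\label{sec:units}

We set $\hbar=2m=k_B=1$, and $T$ is the energy per mode. The healing
length is $\xi=(g\bar n)^{-1/2}$. In final formulas we restore
$\alpha=\hbar/2m=c\xi/\sqrt2$, where $c$ is the sound speed at $T=0$.
To compare with simulations we take a box of side $2\pi$, in which
dealiasing gives $K=N/3$ for model I and $K=N/4$ for model II.

\section{Results}

We first identify the force exerted by the projector and compute its
contribution to Eq.~\eqref{eq:Mori}. We then evaluate both coefficients
of Eq.~\eqref{eq:main} in kinetic theory, and apply them to turbulence
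simulations.

\subsection{Momentum balance}
\label{sec:balance}

Define the discarded fields
\begin{equation}
 J=(1-\PG)(U\psi),\qquad r=|\psi|^2-U/g .
\end{equation}
Thus $r=(1-\PG)|\psi|^2$ in model I and $r=0$ in model II.
Equation~\eqref{eq:TGPE} is $i\partial_t\psi=-\nabla^2\psi+U\psi-J$.
In $\partial_t{\bf j}$, the potential contributes
$-|\psi|^2\nabla U=-\nabla(U^2/2g)-r\nabla U$, and $J$ contributes
$\nabla{\rm Re}(\psi^*J)-2{\rm Re}(J^*\nabla\psi)$. We obtain the exact
balance
\begin{equation}
 \partial_tj_i+\partial_l\Pi_{il}=b_i ,\qquad
 {\bf b}=-2{\rm Re}(J^*\nabla\psi)-r\nabla U ,
 \label{eq:balance}
\end{equation}
with the stress
\begin{align}
 \Pi_{il}={}&2{\rm Re}(\partial_i\psi^*\partial_l\psi)\nonumber\\
 &+\delta_{il}\left[\frac{U^2}{2g}-\frac{\nabla^2|\psi|^2}{2}
 -{\rm Re}(\psi^*J)\right].
\end{align}

It is convenient to use the real fields
\begin{align}
 \Phi_s&=(\sqrt2\,{\rm Re}\,\psi,\ \sqrt2\,{\rm Im}\,\psi,\ U),
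 \nonumber\\
 J_s&=(\sqrt2\,{\rm Re}\,J,\ \sqrt2\,{\rm Im}\,J,\ r),
\end{align}
omitting the third component in model II. Then
${\bf b}=-\sum_sJ_s\nabla\Phi_s$. Every $\Phi_s$ has its spectrum inside
the ball, and every $J_s$ outside it. Hence $\int{\bf b}\,d^3x=0$, and
total momentum is conserved. However, the Fourier amplitude of $b_x$ is
\begin{equation}
 b_q=-\frac{i}{\sqrt V}\sum_s\sum_{\kk\in\mathcal S_q}
 k_x\,\Phi_s(\kk)\,J_s(\qq-\kk),
 \label{eq:bq}
\end{equation}
where $\mathcal S_q=\{\kk:|\kk|<K\le|\kk-\qq|\}$ is a thin shell. This
sum is small because it has few terms, and no single term contains a
factor $q$. Its variance is thus of order $q$, while that of a
divergence is of order $q^2$.

\subsection{Damping linear in the wavenumber}
\label{sec:linear}

Let $C^\Phi_{ss'}(k,t)=\langle\Phi_s(\kk,t)\Phi^*_{s'}(\kk,0)\rangle$,
and define $C^J_{ss'}$ in the same way. Both are real by isotropy. We
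expand $\langle b_q(t)b_q^*(0)\rangle$, a double sum over
$\kk,\kk'\in\mathcal S_q$, in cumulants. The fields at these wavevectors
have zero mean, so there are three pairings and one connected term.

The pairing within each factor $b_q$ vanishes because $\qq\ne0$. The
pairing of a $\Phi$ in one factor with a $J$ in the other requires
$\kk=\qq-\kk'$. This is impossible, as one vector is inside the ball and
the other is not. The connected term is an integral over two shells,
each with volume of order $q$, and by assumption (ii) it is $o(q)$.
Only the pairing of $\Phi$ with $\Phi$ and $J$ with $J$ remains, and it
sets $\kk=\kk'$.

Lines parallel to $\qq$ cross $\mathcal S_q$ over a length $q$, except
near the rim of the ball. To leading order,
\begin{equation}
 \int_{\mathcal S_q}k_x^2\,d^3k
 =q\int_{k_x^2+k_z^2<K^2}k_x^2\,dk_xdk_z=\frac{\pi}{4}K^4q .
 \label{eq:shell}
\end{equation}
It follows that
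\begin{equation}
 \int_0^\infty\langle b_q(t)b_q^*(0)\rangle\,dt
 =\frac{K^4\Lambda}{32\pi^2}\,q+o(q),
\end{equation}
where
\begin{align}
 \Lambda&=\int_0^\infty\sum_{s,s'}
 C^\Phi_{ss'}(K^-,t)\,C^J_{ss'}(K^+,t)\,dt\nonumber\\
 &=\frac12\int\frac{d\omega}{2\pi}\,
 {\rm Tr}\left[S^\Phi(\omega)S^J(\omega)\right].
 \label{eq:Lambda}
\end{align}
The matrices $S^\Phi$ and $S^J$ are the time Fourier transforms of
$C^\Phi(K^-,t)$ and $C^J(K^+,t)$. They are positive semidefinite. Hence
$\Lambda>0$ unless they are orthogonal at almost every frequency.

The full force is $f_q=-iq\Pi_{xy}(\qq)+b_q$. The stress alone
contributes $O(q^2)$ to Eq.~\eqref{eq:Mori}. The cross terms carry one
explicit factor $q$ and one integral over the shell, and are also
$o(q)$. We therefore find
\begin{equation}
 \gamma(q)=aq+o(q),\qquad
 a=\frac{K^4\Lambda}{32\pi^2T\rho_n}.
 \label{eq:a}
\end{equation}
This result does not use kinetic theory, and applies on both sides of
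the transition.

For weak nonlinearity, the stress correlation gives $\nu_nq^2$, with
$\nu_n=\eta/\rho_n$ inversely proportional to the collision rate. All
other terms of that order contain $b_q$, which vanishes with the
nonlinearity, and are of higher order in the coupling. This gives
Eq.~\eqref{eq:main}, with each coefficient at its leading order, for
wavelengths much longer than the mean free path.

The mechanism is simple in physical space. The kernel of $\PG$
oscillates with an envelope that decays as $R^{-2}$ with the distance
$R$. A collision can thus deposit momentum far away, with probability
proportional to $R^{-4}$. Such jumps form a Cauchy flight, whose
relaxation rate is proportional to $q$. Power-law hopping is known to
produce superdiffusion in disordered systems for the same reason
\cite{Mirlin96}.

The shell counting can be checked in an exactly solvable case. Take
$i\partial_t\psi=\PG[\mathcal V\psi]$, where $\mathcal V$ is a real
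Gaussian potential, white in space and time (in the Stratonovich
sense). For $\kk$ and $\kk+\qq$ in the ball, It\^o's formula shows that
$h_\kk=\langle\psi_\kk^*\psi_{\kk+\qq}\rangle$ obeys
\begin{equation}
 \dot h_\kk=-\Gamma h_\kk+\frac{\Gamma}{\mathcal N}\sum_{\kk'}h_{\kk'} .
\end{equation}
Here $\mathcal N$ is the number of modes and $\Gamma$ their common
linewidth. The sum runs over the intersection of two balls displaced by
$\qq$. From the volume of this intersection, the density mode
$\sum_\kk h_\kk$ decays at the rate
\begin{equation}
 \Gamma\left(\frac{3q}{4K}-\frac{q^3}{16K^3}\right).
 \label{eq:toy}
\end{equation}
The leading term is $\Gamma$ times the fraction of modes that lie in
$\mathcal S_q$. We now obtain the same structure for the TGPE, with the
modes weighted by $k_x^2n_k^2$.

\subsection{Relation to the spectral broadening}
\label{sec:width}

Expand Eq.~\eqref{eq:balance} in $\chi$. There are no linear or
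quadratic terms. In both models the cubic term is
$-2{\rm Re}(F^*\nabla\chi)$, with
\begin{equation}
 F=g\sqrt{n_0}\,(1-\PG)(\chi^2+2|\chi|^2).
\end{equation}
The quartic term has the same form, with $F$ cubic in $\chi$. In model I
it has the additional piece $-gr\nabla\PG|\chi|^2$. In each case $F$ is
the nonlinear forcing of the TGPE, evaluated just outside the ball. At
leading order its spectrum is continuous across $k=K$.

The contraction in Eq.~\eqref{eq:Lambda} is unchanged if we transform
$\chi$ to Bogoliubov modes and $F$ to the conjugate forces. A narrow
line at the cutoff has correlation $n_Ke^{-i\omega_Kt}$. It therefore
contributes $n_KS_F(\omega_K)$ to $\Lambda$, where $S_F$ is the power
spectrum of the force on that mode. But $S_F(\omega_K)$ is the gain term
of the kinetic equation, and in equilibrium it equals the loss term
$\Gamma_Kn_K$. Thus
\begin{equation}
 \Lambda=\Gamma_Kn_K^2+\Lambda_r ,
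 \label{eq:Lsplit}
\end{equation}
where $\Lambda_r\ge0$ comes from the additional piece of model I. It is
absent in model II, and of higher order in limit (A).

Equations~\eqref{eq:rhon}, \eqref{eq:a}, and \eqref{eq:Lsplit} give
\begin{equation}
 a\ge\frac{3\sigma}{16}\,\frac{\Gamma_K}{K},\qquad
 \sigma=\frac{K^5n_K^2}{\int_0^Kk^4n_k^2\,dk},
 \label{eq:awidth}
\end{equation}
with equality when $\Lambda_r$ can be dropped. For Rayleigh-Jeans
spectra $k^2n_k$ is nondecreasing, so $\sigma\ge1$. In limit (B) we have
$\sigma=1$, and in limit (A)
\begin{equation}
 \sigma=\frac{\kappa^3}
 {(\kappa^2+2)\,[\kappa-\sqrt2\arctan(\kappa/\sqrt2)]}.
\end{equation}
The linewidth at the cutoff, which was used in Ref.~\cite{Shukla19} to
estimate a viscosity, thus determines the leading damping with a known
prefactor. Note that $a$ grows with the linewidth, whereas a viscosity
decreases with it.

\subsection{Linewidth and viscosity at large $\xi k_{\max}$}
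\label{sec:large}

We now work in limit (B). Label a resonant quartet so that
$\varepsilon_1$ is the largest energy. Then $e=\varepsilon_2$ is the
smallest, and there are four equivalent labelings. Let
$d_i=\varepsilon_i-e$, so that $d_1=d_3+d_4$.

At fixed energies the four wavevectors form a closed quadrilateral. The
measure for the length $p$ of a diagonal is $p^2dp$, times a factor
$1/p$ from each of the two triangles that share it. Hence $p$ is
uniformly distributed over the range allowed by both triangles. Since
$\varepsilon_3\varepsilon_4\ge\varepsilon_1e$, we have
$k_3+k_4\ge k_1+k_2$ and $|k_3-k_4|\le k_1-k_2$. The triangle containing
$\kk_2$ is thus the more restrictive one. The diagonals
$|\kk_1+\kk_2|$, $|\kk_3-\kk_2|$, and $|\kk_4-\kk_2|$ are therefore
distributed as
\begin{equation}
 k_j+z\sqrt e,\qquad j=1,3,4,
 \label{eq:uniform}
\end{equation}
respectively, with $z$ uniform on $[-1,1]$. The total angular weight is
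the usual one: $d^3k_1d^3k_2d^3k_3\,\delta(\Delta\omega)$ integrates to
$2\pi^3\sqrt e\,d\varepsilon_1\,de\,d\varepsilon_3$.

\subsubsection{Linewidth}

Let $G=-\int_0^1\ln k\,dk/(1+k^2)=0.91597\ldots$ be Catalan's constant.
For $\varepsilon_1=1$ and $e=k^2$ we have
\begin{equation}
 \int_e^1\frac{d\varepsilon_3}{\varepsilon_3\varepsilon_4}
 =-\frac{4\ln k}{1+k^2}.
 \label{eq:log}
\end{equation}
The diagonal part of Eq.~\eqref{eq:Q4} then gives, for model II,
\begin{equation}
 \Gamma_K^{(4)}n_K^2=\frac{g^2T^4}{16\pi^3K^4}
 \int_0^1\frac{de}{\sqrt e}\int_e^1
 \frac{d\varepsilon_3}{\varepsilon_3\varepsilon_4}
 =\frac{G\,g^2T^4}{2\pi^3K^4}.
 \label{eq:G4}
\end{equation}
In model I, Eq.~\eqref{eq:uniform} shows that each step function in
Eq.~\eqref{eq:W} equals one with probability at least $1/2$. The angular
average of $W^2$ thus lies between $g^2$ and $4g^2$.

For triads, $\A\to1$ when all frequencies are much larger than $\mu$,
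and so $w\simeq2\ln(\omega_K/\mu)/\omega_K^2$. Adding
Eqs.~\eqref{eq:G3} and \eqref{eq:G4}, we obtain
\begin{equation}
 \Gamma_K=\frac{2\pi\theta\,\alpha K^2}{\kappa^4}
 \Big\{(1-\theta)\,[\ln\kappa+O(1)]+\zeta G\theta\Big\},
 \label{eq:Gamma}
\end{equation}
with $\zeta=1$ in model II and $1/4\le\zeta\le1$ in model I.

It remains to find $\Lambda_r$ in model I. By Eq.~\eqref{eq:Lambda} it
equals $g^2\int S_\rho^2\,d\omega/4\pi$, where $S_\rho$ is the spectrum
of $|\chi|^2$ at wavenumber $K$. This spectrum is even, and vanishes for
$|\omega|>K^2$. Setting $K=1$, for $0<\omega<1$ it is
\begin{align}
 S_\rho&=\int\frac{d^3k}{(2\pi)^2}\,n_kn_{k'}\,
 \delta(\omega-k'^2+k^2)\nonumber\\
 &=\frac{T^2}{8\pi}\int_{(1-\omega)^2/4}^{1-\omega}
 \frac{d\varepsilon}{\varepsilon(\varepsilon+\omega)}
 =\frac{T^2}{8\pi\omega}\ln\frac{(1+\omega)^2}{1-\omega},
\end{align}
where $\kk'-\kk$ is a fixed unit vector. Integration by parts gives
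\begin{equation}
 \int_0^1\frac{d\omega}{\omega^2}\ln^2\frac{(1+\omega)^2}{1-\omega}
 =\frac{4\pi^2}{3}-4\ln^22 .
\end{equation}
Thus $\Lambda_r$ is $(\pi^2/3-\ln^22)/(16G)=0.1917$ times
Eq.~\eqref{eq:G4}. The total four-wave part of $\Lambda$ is
\begin{equation}
 \Lambda_4=\zeta'\,\frac{G\,g^2T^4}{2\pi^3K^4},
 \label{eq:L4}
\end{equation}
with $\zeta'=1$ in model II and $0.44\le\zeta'\le1.20$ in model I. In
particular, at $T=T_\lambda$,
\begin{equation}
 a=\frac{3\pi G\zeta'}{8}\,\frac{\alpha K}{\kappa^4}
 =\frac{3\pi G\zeta'}{8\sqrt2}\,\frac{c}{\kappa^3}.
 \label{eq:aTc}
\end{equation}

\subsubsection{Viscosity}

Consider first a triad $\kk_1=\kk_3+\kk_4$, which we label as a quartet
with $e=0$. Resonance requires $\kk_3\perp\kk_4$, and $M$ is the
traceless part of
\begin{equation*}
 (f_1-f_3)\kk_3\kk_3+(f_1-f_4)\kk_4\kk_4+f_1(\kk_3\kk_4+\kk_4\kk_3).
\end{equation*}
With $X=d_3(f_1-f_3)$ and $Y=d_4(f_1-f_4)$, its squared norm is
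\begin{equation}
 \mathcal T=2d_3d_4f_1^2+\tfrac23(X^2-XY+Y^2).
 \label{eq:T}
\end{equation}
The last term is nonnegative and vanishes for constant $f$.

A similar decomposition holds for quartets after an angular average,
which we denote by an overline. We need
$m_{ij}=\overline{(\kk_i\cdot\kk_j)^2}-\varepsilon_i\varepsilon_j/3$.
Equation~\eqref{eq:uniform} gives
\begin{align}
 \overline{(\kk_2\cdot\kk_j)^2}&=e\varepsilon_j/3+2e^2/15
 &&(j=1,3,4),\nonumber\\
 \overline{\kk_2\cdot\kk_j}&=e/3&&(j=3,4).
\end{align}
Conservation of energy and momentum gives
$\kk_3\cdot\kk_4=\kk_1\cdot\kk_2$ and
$\kk_1\cdot\kk_3=\kk_2\cdot\kk_4+d_3$. With $m_0=2e^2/15$, we find
\begin{align}
 m_{2j}&=m_0\ \ (j\ne2),& m_{13}&=m_0+\tfrac23d_3^2-\tfrac13d_3d_4,
 \nonumber\\
 m_{ii}&=\tfrac23\varepsilon_i^2,& m_{34}&=m_0-\tfrac13d_3d_4,
\end{align}
and $m_{14}$ follows by exchanging $3$ and $4$. Collecting terms,
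\begin{align}
 \overline{|M|^2}={}&\mathcal T+m_0(f_1+f_2-f_3-f_4)^2\nonumber\\
 &+\sum_{i=1}^4\left(\tfrac43ed_i+\tfrac8{15}e^2\right)f_i^2 .
 \label{eq:identity}
\end{align}
For model II, Eq.~\eqref{eq:Q4} is
\begin{equation}
 Q_4=\frac{g^2T^4}{640\pi^5}\int_0^{K^2}\!\!d\varepsilon_1
 \int_0^{\varepsilon_1}\!\!de\int_e^{\varepsilon_1}\!\!d\varepsilon_3\,
 \frac{\overline{|M|^2}}{\varepsilon_1\varepsilon_3\varepsilon_4\sqrt e}.
 \label{eq:Q4red}
\end{equation}

Scale the energies so that $\varepsilon_1=1$ and $e=k^2$. Then
$d_3d_4=\varepsilon_3\varepsilon_4-e$. For $f=1$,
Eq.~\eqref{eq:identity} equals $2(\varepsilon_3\varepsilon_4+p_+)$. For
general $f$, we keep only the first term of Eq.~\eqref{eq:T} and the
term $i=1$ of the sum, and get the lower bound
$2(\varepsilon_3\varepsilon_4+p_-)f_1^2$. Here
\begin{equation}
 p_+=\frac{k^2}{3}-\frac{4k^4}{15},\qquad
 p_-=-\frac{k^2}{3}-\frac{2k^4}{5}.
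\end{equation}
By Eq.~\eqref{eq:log}, the two inner integrals in Eq.~\eqref{eq:Q4red}
reduce to $6B_\pm$, where
\begin{equation}
 B_\pm=\frac23\int_0^1\left(1-k^2-\frac{4p_\pm\ln k}{1+k^2}\right)dk .
\end{equation}
Polynomial division gives
\begin{align}
 B_+&=(796-648G)/405=0.49989,\nonumber\\
 B_-&=(68-24G)/135=0.34087 .
\end{align}

Now let $u=\varepsilon/K^2$ and $Q_*=g^2\bar nT^3K^2/(80\pi^3)$. Adding
the triads from Eqs.~\eqref{eq:Q3red} and \eqref{eq:T}, we have
\begin{align}
 Q&=Q_*\,(1-\theta+B_+\theta)\qquad\text{for }f=1,\label{eq:Qone}\\
 Q&\ge Q_*\int_0^1\left(1-\theta+\tfrac32B_-\theta\sqrt u\right)f^2du .
\end{align}
Also $\Sigma=T^2K^3I/(30\pi^2)$, with $I=\int_0^1\sqrt u\,f\,du$. The
Cauchy-Schwarz inequality gives $\int f^2du\ge2I^2$ and
$\int\sqrt u\,f^2du\ge3I^2/2$. We insert these in Eq.~\eqref{eq:var} and
use $\rho_n=\tfrac23m\bar n\theta$ from Eq.~\eqref{eq:rhon}. The result
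is
\begin{equation}
 \eta=\frac{16\,\hbar\bar n\,\kappa^4}{405\pi D},\qquad
 \nu_n=\frac{16\,\alpha\,\kappa^4}{135\pi\theta D},
 \label{eq:eta}
\end{equation}
where
\begin{equation}
 \tfrac89(1-\theta)+B_-\theta\le D\le1-\theta+B_+\theta .
 \label{eq:D}
\end{equation}
The two bounds differ by a factor of $9/8$ at low temperature, and by
less than $1.47$ at all $T\le T_\lambda$. At the transition,
$0.075\le\nu_n/(\alpha\kappa^4)\le0.111$.

In model I we have $W\le2g$, so the upper bound on $D$ is unchanged.
Moreover, $W=2g$ for every orientation when
$k_2+\max(k_3,k_4)\le k_1$. These energies form a scale-invariant set of
positive measure. The lower bound therefore holds with $B_-$ replaced by
a smaller positive constant.

\subsection{A bound independent of the collision rate}
\label{sec:product}

Faster collisions lower $\nu_n$ but raise $a$. We now bound the product,
both in limit (A) for arbitrary $\kappa$ and in limit (B). We use the
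trial function $\phi=\omega k_xk_y/k^2$.

For a triad, the tensor $\Delta(\omega\,\kk\kk/k^2)$ is traceless by
energy conservation. The sine law for the triangle $\kk=\kk_1+\kk_2$
gives
\begin{equation}
 |M|^2=2\,|\kk_1\times\kk_2|^2\,\frac{t_1+t_2-t}{\tau}
 \le2\omega_1\omega_2\le\frac{\omega^2}{2},
 \label{eq:Mbound}
\end{equation}
because $t_1,t_2\le t$.

Next we show that $\omega^2w(\omega)$ is nondecreasing. Let
$y=t(t_1+t_2)-t_1t_2$, which obeys $t_1t_2\le y\le t^2<1$. Since
$\omega=2\mu t/(1-t^2)$, the resonance condition is equivalent to
$(t_1+t_2-t)(1+y)=\tau(3-y)$. Equation~\eqref{eq:vertex} then becomes
\begin{equation}
 \A=\frac{\sqrt\tau\,(3+y)}{2(1+y)}.
\end{equation}
Vary $\omega$ at fixed $x=\omega_1/\omega$. For each of the three modes,
$d\ln t_i/d\ln\omega=\mu/E_i$, and so
\begin{equation}
 \frac{d\ln\A^2}{d\ln\omega}=\sum_i\frac{\mu}{E_i}
 \left[1-\frac{4\,t_i\,\partial y/\partial t_i}{(1+y)(3+y)}\right].
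\end{equation}
Each $t_i\,\partial y/\partial t_i$ is at most $2y$, and
$8y\le(1+y)(3+y)$ for $y\le1$. Hence $\A^2$ is nondecreasing. So is each
ratio $\omega/E_i$, and therefore so is
$\omega^2w=\int_0^1\A^2\omega^3dx/(EE_1E_2)$.

Equations~\eqref{eq:Q3red}, \eqref{eq:G3}, and \eqref{eq:Mbound} now
yield
\begin{equation}
 Q_3\le\frac{K^2\omega_K^3}{40\pi^2v_K}\,\Gamma_K^{(3)}n_K^2 .
 \label{eq:Q3bound}
\end{equation}
In limit (B) the coefficient is $K^7/(80\pi^2)$. There,
Eqs.~\eqref{eq:L4} and \eqref{eq:Qone} give, for both models,
\begin{equation}
 Q_4\le\frac{B_+}{0.44\,G}\,\frac{K^7\Lambda_4}{80\pi^2}
 \le\frac54\,\frac{K^7\Lambda_4}{80\pi^2}.
\end{equation}
Thus, in both limits,
$Q\le\tfrac54K^2\omega_K^3\Lambda/(40\pi^2v_K)$.

For the same trial function $\Sigma=\tfrac25T\rho_n\bar E$, where
$\bar E$ is the mean of $E$ over $0<k<K$ with weight $k^4/\omega^2$.
This weight is nondecreasing, so $\bar E\ge\mu+K^2/3$. From
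Eqs.~\eqref{eq:var} and \eqref{eq:a},
\begin{equation}
 a\nu_n\ge\frac{K^4\Lambda\bar E^2}{200\pi^2Q}
 \ge\frac45\,\frac{v_K^2}{90K}\,
 \frac{(K^2+3\mu)^2}{(K^2+\mu)(K^2+2\mu)}.
\end{equation}
The last fraction is at least one. Rounding the constant, and using
$aq+\nu_nq^2\ge2\sqrt{a\nu_n}\,q^{3/2}$, we conclude that
\begin{equation}
 a\nu_n\ge\frac{v_K^2}{120K},\qquad
 \gamma(q)\ge v_K\,q\,\sqrt{\frac{q}{30K}}.
 \label{eq:product}
\end{equation}
The collision rate has cancelled from both inequalities.

\subsection{Reynolds numbers and comparison with simulations}
\label{sec:Re}

Following Ref.~\cite{Shukla19}, we base the Reynolds number of the
normal fluid on its r.m.s.\ velocity $U_0$, on the integral scale
$L_0=2\pi/q$, and on the equilibrium damping. Then
\begin{equation}
 \Rey=\frac{U_0L_0}{\nu_{\rm eff}(q)}=\frac{2\pi U_0}{a+\nu_nq}.
 \label{eq:Re}
\end{equation}
By dimensional analysis, $a/c$ and $K\nu_n/c$ depend only on $\kappa$
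and $\theta$. This has three consequences.

First, suppose that $N$ is increased at fixed $\kappa$, $\theta$, and
Mach number, as in Refs.~\cite{Clark18,Shukla19}. Then $\Rey$ grows
linearly only while $q\gg a/\nu_n$, and afterwards it saturates:
\begin{equation}
 \lim_{N\to\infty}\Rey=\frac{2\pi U_0}{a}.
 \label{eq:ceiling}
\end{equation}
This limit needs only Eq.~\eqref{eq:a}.

Second, Eq.~\eqref{eq:product} with $K\le N/3$ gives
\begin{equation}
 \Rey\le20\,\frac{U_0}{v_K}\sqrt{\frac Nq},
\end{equation}
however $\kappa$ and $\theta$ are chosen within the two kinetic regimes.

Third, we can optimize $\kappa$ at $T=T_\lambda$ and fixed $U_0/c$.
Equations~\eqref{eq:aTc} and \eqref{eq:eta} give
\begin{equation}
 a+\nu_nq=\frac{c}{\sqrt2}
 \left(\frac{A_1}{\kappa^3}+A_2\,\kappa^5\frac qK\right),
\end{equation}
with $A_1=3\pi G\zeta'/8$ and $A_2=16/(135\pi D)$. The minimum is at
$\kappa^8=3A_1K/(5A_2q)$, which lies in limit (B) when $K/q$ is large.
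There the bracket equals $\tfrac85A_1/\kappa^3$, and
\begin{equation}
 \Rey_{\max}=C_*\,\frac{U_0}{c}\left(\frac Kq\right)^{3/8}.
 \label{eq:38}
\end{equation}
Our bounds give $9.9\le C_*\le11.6$ in model II, and $0<C_*<20$ in model
I. The Taylor-Green flow of Ref.~\cite{Shukla19} starts with $U_0=c/4$
and $q=\sqrt3$. For this flow, $\Rey=1600$ requires $N>2\times10^7$ even
with the best $\kappa$. This is about three orders of magnitude above
the earlier estimates.

The simulations of Ref.~\cite{Shukla19} have moderate $\kappa$, so the
following numbers are estimates and not bounds. For
$T\gtrsim0.5\,T_\lambda$ and $\kappa=2.5$, that work reports a mean free
path $v/\Delta\omega\sim10\xi$ and $v^2/\Delta\omega\sim50\alpha$, where
$\Delta\omega$ is the measured width. The values for $\kappa=1.5$ are
$5\xi$ and $15\alpha$. They correspond to
$\Delta\omega\approx0.5\,\alpha/\xi^2$ and $0.6\,\alpha/\xi^2$,
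respectively. For model I at $T_\lambda$, Eq.~\eqref{eq:Gamma} predicts
$\Gamma_K\xi^2/\alpha$ between $0.23$ and $0.92$ for $\kappa=2.5$, and
between $0.64$ and $2.6$ for $\kappa=1.5$. The first measurement is
inside the predicted range, and the second is just below it.

We now put $\Gamma_K=\Delta\omega$ and $\sigma=1$ in
Eq.~\eqref{eq:awidth}. This is conservative, as reading $\Delta\omega$
as a half width would double $a$. With $U_0=c/4$ we find
\begin{align}
 \kappa=2.5:&\quad a\gtrsim0.026\,c,\quad \Rey\lesssim60,\nonumber\\
 \kappa=1.5:&\quad a\gtrsim0.053\,c,\quad \Rey\lesssim30,
\end{align}
at every resolution. For the run with $N=1024$, $\kappa=2.5$, and $c=2$,
the term $a/q$ is at least about $0.01$ in the shells $4\le q\le8$. The
Navier-Stokes viscosities that bracket this run in those shells are
$1/80$ and $1/40$ \cite{Shukla19}. The new term is therefore already of
relevant size in existing simulations.

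Clark di Leoni {\it et al.}~\cite{Clark18} found similar effective
viscosities with $N=1024$ and $N=4096$ near $0.64\,T_\lambda$, and
expected a decrease as $1/N$ at still higher resolution.
Equation~\eqref{eq:ceiling} is consistent with their observation, and
predicts that the plateau persists. Both sets of runs contain vortices
and are far from equilibrium, so they are not tests of
Eq.~\eqref{eq:a}. If the two fluids are assumed to be locked, as in
Ref.~\cite{Shukla19}, both terms of Eq.~\eqref{eq:main} are multiplied
by the normal fraction, and the dependence on $N$ is the same.

\section{Conclusion}
\label{sec:conclusion}

Within Green-Kubo theory, the normal fluid of the truncated
Gross-Pitaevskii equation does not obey the Navier-Stokes equations at
large scales. The projector exerts a force whose variance is linear in
the wavenumber, and the effective viscosity takes the form
$a/q+\nu_n$. We expressed $a$ through equilibrium correlations at the
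cutoff and, for narrow lines, through the linewidth there. Kinetic
theory then gave explicit values and bounds for both coefficients at
large $\xi k_{\max}$, and a bound on their product that also holds at
low temperature for every $\xi k_{\max}$.

These results replace the estimate $\Rey\propto N$ of
Ref.~\cite{Shukla19}. The Reynolds number saturates at fixed
$\xi k_{\max}$, and at $T_\lambda$ it grows as $N^{3/8}$ when
$\xi k_{\max}$ is optimized. The linear damping belongs to the
truncation, and is not expected in helium or in atomic gases.

The remedy proposed in Ref.~\cite{Shukla19} was to reduce the group
velocity at the cutoff with a nonlocal interaction. A smooth
short-range potential changes the stress in Eq.~\eqref{eq:balance}, but
leaves the force $-2{\rm Re}(J^*\nabla\psi)$ in place.
Equations~\eqref{eq:a} and \eqref{eq:awidth} then still apply, and they
do not involve the group velocity. Such a modification can lower
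$\nu_n$, but it does not remove the ceiling in Eq.~\eqref{eq:ceiling}.

The prediction can be tested with equilibrium runs alone. A plot of the
transverse decay rate $\gamma(q)/q$ against $q$ should have the
intercept given by Eq.~\eqref{eq:a}, whose right-hand side can be
measured in the same run. The value of $\nu_n$ at moderate
$\xi k_{\max}$ near $T_\lambda$, where neither kinetic limit is
controlled, remains to be determined.

\end{document}
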